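\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{A classification of the isometries of the space of convex bodies\\ in a symmetric space of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all maps, surjective or not, which preserve the Hausdorff distance between compact convex subsets of a simply connected symmetric space of nonpositive curvature. Each is the addition of a holonomy-invariant convex body followed by an isometry of the space. In hyperbolic space this leaves only the passage to a parallel body, and it settles the non-surjective form, for convex sets, of a question of Gruber and Tichy. In an arbitrary Hadamard manifold we show that such a map induces a M\"obius homeomorphism at infinity, and that it has the above form exactly when this homeomorphism extends to an isometry.
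\end{abstract}

Let $M$ be a Hadamard manifold, that is, a complete simply connected Riemannian manifold of nonpositive sectional curvature, of dimension at least two. We write $\K(M)$ for the class of its convex bodies (non-empty compact convex subsets), and $K_r$ for the closed $r$-neighbourhood of $K$. The Hausdorff metric on $\K(M)$ is
\[
\delta(K,K')=\min\{r\ge 0 : K\subseteq K'_r \text{ and } K'\subseteq K_r\}.
\]
By an isometry $T:\K(M)\to\K(N)$ we mean a distance preserving map, which need not be onto.

In Euclidean space these maps are known. Schneider \cite{Sch} proved that the surjective ones come from rigid motions, and Gruber and Lettl \cite{GL} proved that all of them have the form $K\mapsto g(K+L)$, with $g$ a rigid motion and $L$ a fixed body. Gruber and Tichy \cite{GT} treated certain compact spaces and asked what happens in hyperbolic space (see the introduction of \cite{Foe}). Foertsch \cite{Foe} answered this for surjective maps: in a class of spaces containing all Hadamard manifolds, they are induced by isometries of the underlying space. More recently, the surjective isometries were determined for the bounded closed convex sets of any Banach space \cite{CHLZ}, and all isometries were determined for Euclidean ball-bodies \cite{ACF}. Without surjectivity, the problem appears to have remained open in every non-flat Hadamard manifold, the hyperbolic plane included.

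To state the answer we need a substitute for Minkowski addition. A \emph{parallel field} is a family $L=(L_y)_{y\in M}$ of convex bodies $L_y\subset T_yM$ which is preserved by parallel transport along all curves. Equivalently, it is a convex body in one tangent space which is invariant under the holonomy group. Put
\[
K\oplus L=\bigcup_{y\in K}\exp_y(L_y),
\]
and call a map \emph{standard} if it has the form $K\mapsto g(K\oplus L)$, where $L$ is a parallel field and $g$ is an isometry of $M$ onto $N$. In $\RR^n$ every convex body defines a parallel field, and $K\oplus L=K+L$. If the holonomy group is transitive on the unit sphere, then $L$ is a field of balls and $K\oplus L=K_r$. In between there are many other examples. On the space of positive definite matrices, for instance, one may take the unit ball of any unitarily invariant norm.

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be Hadamard manifolds which are symmetric spaces, with $\dim N\le\dim M$. Then the isometries $T:\K(M)\to\K(N)$ are exactly the standard maps. In particular, if $M$ has rank one, then $TK=g(K_r)$ for an isometry $g$ and a constant $r\ge0$. If no de Rham factor of $M$ is a negatively curved space of rank one, then $N$ need not be assumed symmetric.
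\end{theorem}

The case $M=N=\RR^n$ is the theorem of Gruber and Lettl. The condition on dimensions is needed because of the inclusion of $M$ in $M\times\RR$.

Most of the argument applies to all Hadamard manifolds. Let $\partial M$ be the sphere at infinity, and for $\xi\in\partial M$ let $b_\xi$ be the Busemann function which decreases towards $\xi$ and vanishes at a fixed base point $o$. The \emph{support function} of $K$ is
\[
h_K(\xi)=\max_{x\in K}\,(-b_\xi(x)),
\]
and a point attaining this maximum is a \emph{$\xi$-support point} of $K$. We abbreviate $h_{\{y\}}$ to $h_y$. A \emph{line} is a complete unit speed geodesic, and two points $\xi,\zeta\in\partial M$ are \emph{opposite} if they are the ends of a line. On such a line the convex function $b_\xi+b_\zeta$ attains its minimum, which we denote by $G(\xi,\zeta)$. A map $\partial M\to\partial N$ is \emph{M\"obius} if it takes opposite pairs to opposite pairs and preserves
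\begin{equation}\label{eq:cross}
G(\xi_1,\xi_3)+G(\xi_2,\xi_4)-G(\xi_1,\xi_4)-G(\xi_2,\xi_3)
\end{equation}
whenever all four pairs are opposite. When the curvature is at most $-1$, \eqref{eq:cross} is a fixed multiple of the logarithm of the usual cross-ratio.

\begin{theorem}\label{thm:general}
Let $M,N$ be Hadamard manifolds with $\dim N\le\dim M$. Every standard map is an isometry $\K(M)\to\K(N)$. Conversely, for every isometry $T:\K(M)\to\K(N)$ there are a unique M\"obius homeomorphism $\Phi:\partial M\to\partial N$ and a unique continuous $c:\partial M\to\RR$ such that
\begin{equation}\label{eq:main}
h_{TK}(\Phi\xi)=h_K(\xi)+c(\xi)\qquad\text{for all }K\in\K(M),\ \xi\in\partial M.
\end{equation}
The map $T$ is standard if and only if $\Phi$ is the boundary map of an isometry $M\to N$.
\end{theorem}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] For any Hadamard manifold $M$, the isometries of $\K(M)$ into itself at bounded distance from the identity are exactly the maps $K\mapsto K\oplus L$. One which is not of the form $K\mapsto K_r$ exists if and only if $M$ is a Riemannian product or a symmetric space of rank at least two.
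\item[(ii)] If $M,N$ are Hadamard surfaces with curvature between two negative constants, then every isometry $\K(M)\to\K(N)$ has the form $K\mapsto g(K_r)$.
\end{enumerate}
\end{cor}

We do not decide whether $T$ is standard for every pair of Hadamard manifolds. By Theorem \ref{thm:general} this would follow if all M\"obius homeomorphisms extended to isometries. That is a well known open problem, which contains the marked length spectrum conjecture (see \cite{Bis}).

The proof in \cite{Foe} shows that singletons are mapped to singletons, which is false here. We work instead at infinity. First, a variant of Figiel's argument for isometric embeddings of normed spaces \cite{Fig} associates to every direction of $M$ a direction of $N$ along which $T$ preserves the support functions of balls. Next, as in \cite{ACF}, topology makes up for the missing surjectivity: the resulting map of spheres is continuous and injective, hence onto. This allows us to recover each $TK$ from its distances to the images of large balls, which are also the test bodies in \cite{Foe}. Finally, sending a singleton to infinity shows that $\Phi$ is M\"obius, and that $c$ is holonomy invariant when $\Phi$ is the identity.

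We use the following standard facts (see \cite{BH,HI,Esc}). Let $u_y(\xi)\in T_yM$ be the unit vector pointing to $\xi$. The function $b_\xi$ is convex and $C^2$, with gradient $-u_y(\xi)$. Its value, gradient and Hessian are jointly continuous in $(y,\xi)$. We have $b_\xi(x)-b_\xi(z)\le d(x,z)$, with equality only when $z$ lies on the ray from $x$ to $\xi$. A bounded Jacobi field $J$ along a ray to $\xi$ satisfies $J'=-\nabla^2b_\xi\,J$.

Our first lemma says that support functions behave as they do in $\RR^n$. For horospherically convex bodies in hyperbolic space, compare \cite{LWX}.

\begin{lemma}\label{lem:support}
Let $K\in\K(M)$, let $x\notin K$, and let $p$ be the point of $K$ nearest to $x$. Then
\[
\max_{\partial M}(h_x-h_K)=d(x,K),
\]
and the maximum is attained only at the end of the ray from $p$ through $x$. Moreover, a $\xi$-support point $q$ of $K$ is the nearest point of $K$ to every point on the ray from $q$ to $\xi$. Consequently $K=\{x:h_x\le h_K\}$ and $\delta(K,K')=\|h_K-h_{K'}\|_\infty$.
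\end{lemma}

\begin{proof}
Let $q\in K$ and let $z\ne q$ lie on the ray from $q$ to $\xi$. The convex functions $b_\xi$ and $d(z,\cdot)$ have the same gradient at $q$, so $q$ minimizes one of them on $K$ if and only if it minimizes the other. This proves the second assertion. For any $\xi$,
\[
h_x(\xi)-h_K(\xi)\le b_\xi(p)-b_\xi(x)\le d(x,p).
\]
The second inequality is an equality only if $\xi$ is the end of the ray from $p$ through $x$. In that case $p$ is a $\xi$-support point, so the first is an equality too. The formula for $K$ follows at once, and the formula for $\delta$ follows by maximizing over the points of each body.
\end{proof}

The closed ball $B(y,r)$ has support function $h_y+r$. The next lemma is our main geometric tool. It says that a body which recedes from a point at infinity as fast as possible stays small.

\begin{lemma}\label{lem:recede}
Let $A,A'\in\K(N)$ and $\eta\in\partial N$ satisfy $h_A(\eta)-h_{A'}(\eta)=\delta(A,A')=t>0$, and let $D$ be the diameter of $A$. Let $m$ be a line such that $m(-\infty)=\eta$ and $m(0)$ is an $\eta$-support point of $A$. Then $m(t)$ is an $\eta$-support point of $A'$, and
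\[
A'\subseteq B\big(m(t),\sqrt{2tD+D^2}\big).
\]
\end{lemma}

\begin{proof}
Let $p=m(0)$ and let $q$ be the point of $A'$ nearest to $p$. Then
\[
t\ge d(p,q)\ge b_\eta(q)-b_\eta(p)\ge h_A(\eta)-h_{A'}(\eta)=t.
\]
Equality holds throughout, so $q=m(t)$ and $q$ is an $\eta$-support point of $A'$. For $z\in A'\setminus\{q\}$ the angle at $q$ between $p$ and $z$ is at least $\pi/2$. Hence $t^2+d(q,z)^2\le d(p,z)^2\le(t+D)^2$.
\end{proof}

From now on $T:\K(M)\to\K(N)$ is an isometry, $\dim N\le\dim M$, and $A_y=T\{y\}$. The central step is the construction of $\Phi$.

\begin{prop}\label{prop:boundary}
There are a unique homeomorphism $\Phi:\partial M\to\partial N$ and a unique continuous function $c$ satisfying \eqref{eq:main}. Moreover, for every line $\gamma$ in $M$, from $\xi$ to $\zeta$, there is a line $m$ in $N$, from $\Phi\xi$ to $\Phi\zeta$, such that $m(t)$ is a $\Phi\xi$-support point of $A_{\gamma(t)}$ for all $t\ge0$, and
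\begin{equation}\label{eq:small}
A_{\gamma(t)}\subseteq B\big(m(t),O(\sqrt t)\big)\qquad(t\to\infty).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Fix a line $\gamma$, and write $B_{s,r}=B(\gamma(s),r)$ and $A=A_{\gamma(0)}$. We claim that there is $\eta\in\partial N$ with
\begin{equation}\label{eq:balls}
h_{TB_{s,r}}(\eta)=h_A(\eta)+s+r\qquad\text{for all }s\in\RR,\ r\ge0.
\end{equation}
By Lemma \ref{lem:support}, $\delta(B_{s,r},B_{s',r'})=|s-s'|+|r-r'|$. Thus $Q_t=B_{-t,0}$ and $P_t=B_{t/2,t/2}$ are at distance $2t$, and there are $\eta_t\in\partial N$ and $\eps_t\in\{\pm1\}$ with $\eps_t(h_{TP_t}-h_{TQ_t})(\eta_t)=2t$. If $t\ge2\max\{|s|,r\}$, then
\[
\delta(Q_t,B_{s,r})=t+s+r,\qquad \delta(B_{s,r},P_t)=t-s-r.
\]
These add up to $2t$, which forces $\eps_t(h_{TB_{s,r}}-h_{TQ_t})(\eta_t)=t+s+r$. Subtract the case $s=r=0$, and let $t\to\infty$ along a sequence for which $(\eta_t,\eps_t)$ converges to some $(\eta,\eps)$. We get
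\[
\eps(h_{TB_{s,r}}-h_A)(\eta)=s+r\qquad\text{for all }s,r.
\]
Suppose that $\eps=-1$. Then Lemma \ref{lem:recede} applies both to $A'=TB_{0,t}$ and to $A'=TB_{t,0}$, with the same line $m$. These two bodies therefore lie in one ball of radius $O(\sqrt t)$. Their distance is $2t$, which is impossible for large $t$. So $\eps=1$, proving \eqref{eq:balls}.

\medskip
\emph{Step 2.} Let $\eta^-$ be given by Step 1 for the reversed line, so that $h_{A_{\gamma(t)}}(\eta^-)=h_A(\eta^-)-t$. Let $m$ be a line with $m(-\infty)=\eta^-$ such that $m(0)$ is an $\eta^-$-support point of $A$. By Lemma \ref{lem:recede}, $m(t)$ is an $\eta^-$-support point of $A_{\gamma(t)}$ for $t\ge0$, and \eqref{eq:small} holds. We deduce, for $\eta\in\partial N$:
\begin{equation}\label{eq:unique}
\text{if }h_{A_{\gamma(t)}}(\eta)-t\text{ is bounded below for }t\ge0,\text{ then }\eta=m(\infty).
\end{equation}
Indeed, the function $-b_\eta(m(t))-t$ is concave and non-increasing, and by \eqref{eq:small} it is at least $-O(\sqrt t)$. So it is constant on $[0,\infty)$, which means that $m(\infty)=\eta$.

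If $\gamma_1$ is any line with $\gamma_1(\infty)=\gamma(\infty)$, then $\delta(A_{\gamma(t)},A_{\gamma_1(t)})$ is bounded for $t\ge0$. Hence any point given by Step 1 for $\gamma_1$ satisfies the hypothesis of \eqref{eq:unique}. It follows that the point $\eta$ in \eqref{eq:balls} is unique and depends only on $\gamma(\infty)$. We call it $\Phi(\gamma(\infty))$. The line $m$ then runs from $\Phi(\gamma(-\infty))$ to $\Phi(\gamma(\infty))$, as required.

\medskip
\emph{Step 3.} Fix $\xi$. The function $\varphi(y)=h_{A_y}(\Phi\xi)$ is $1$-Lipschitz, and it grows at unit rate along every line to $\xi$. If $\gamma$ is such a line and $\gamma(0)=y$, then
\[
\varphi(y')\ge\varphi(y)+t-d(y',\gamma(t))\longrightarrow\varphi(y)+b_\xi(y)-b_\xi(y')\qquad(t\to\infty).
\]
Exchanging $y$ and $y'$, we see that $\varphi+b_\xi$ is constant. With $c(\xi)=h_{A_o}(\Phi\xi)$, this and \eqref{eq:balls} give
\begin{equation}\label{eq:onballs}
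h_{TB(y,r)}(\Phi\xi)=h_y(\xi)+r+c(\xi).
\end{equation}
In particular $h_{A_y}(\Phi\xi)-h_{A_o}(\Phi\xi)=-b_\xi(y)$ for all $y$, so $\Phi$ is injective. If $\xi_k\to\xi$ and $\Phi\xi_k\to\eta$, the same identity holds in the limit with $\eta$ in place of $\Phi\xi$, and \eqref{eq:unique} gives $\eta=\Phi\xi$. Thus $\Phi$ and $c$ are continuous. By invariance of domain, a continuous injection of a sphere of positive dimension into a sphere of no larger dimension is a homeomorphism. So $\Phi$ is one.

\medskip
\emph{Step 4.} Let $K\in\K(M)$ and $f=h_{TK}\circ\Phi-c$. Since $\Phi$ is onto, \eqref{eq:onballs} turns the equality $\delta(TB(y,r),TK)=\delta(B(y,r),K)$ into $\|h_y+r-f\|_\infty=\|h_y+r-h_K\|_\infty$. Taking $r$ large, we obtain
\begin{equation}\label{eq:max}
\max(h_y-f)=\max(h_y-h_K)\qquad\text{for all }y\in M.
\end{equation}
Given $\xi$, take a $\xi$-support point $q$ of $K$ and a point $y\ne q$ on the ray from $q$ to $\xi$. By Lemma \ref{lem:support}, the right hand maximum is attained at $\xi$ and nowhere else. Hence $f(\xi)\ge h_K(\xi)$, and as $\xi$ was arbitrary, $f\ge h_K$ everywhere. Any point attaining the left hand maximum in \eqref{eq:max} therefore attains the right hand one, and so equals $\xi$. This gives $f(\xi)=h_K(\xi)$, which is \eqref{eq:main}. Uniqueness of $\Phi$, and then of $c$, follows from \eqref{eq:unique}.
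\end{proof}

To see that $\Phi$ is M\"obius, we need to know that $G(\xi,\zeta)$ can be computed along any ray to $\zeta$. This holds even when asymptotic rays do not approach each other.

\begin{lemma}\label{lem:ray}
If $\xi,\zeta$ are opposite and $\rho$ is a ray to $\zeta$, then $(b_\xi+b_\zeta)(\rho(t))\to G(\xi,\zeta)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Parametrize a line $\gamma$ from $\xi$ to $\zeta$ so that $b_\zeta(\gamma(t))=b_\zeta(\rho(t))$, and let $D=d(\gamma(0),\rho(0))$. Then $d(\gamma(t),\rho(t))\le D$ for $t\ge0$. In nonpositive curvature, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. Thus
\[
d(\gamma(0),\rho(t))^2+d(\rho(0),\gamma(t))^2\le2t^2+2D^2.
\]
Since $d(\rho(0),\gamma(t))\ge b_\zeta(\rho(0))-b_\zeta(\gamma(t))=t$, we get $d(\gamma(0),\rho(t))\le t+D^2/t$. Hence $b_\xi(\rho(t))\le b_\xi(\gamma(t))+D^2/t$, and so
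\[
G(\xi,\zeta)\le(b_\xi+b_\zeta)(\rho(t))\le G(\xi,\zeta)+D^2/t.\qedhere
\]
\end{proof}

By Proposition \ref{prop:boundary}, $\Phi$ takes opposite pairs to opposite pairs. For such a pair put $\Delta(\xi,\zeta)=G(\xi,\zeta)-G(\Phi\xi,\Phi\zeta)$.

\begin{prop}\label{prop:moebius}
If $\xi_1$ and $\xi_2$ are both opposite to $\zeta$, then
\[
c(\xi_1)-c(\xi_2)=\Delta(\xi_1,\zeta)-\Delta(\xi_2,\zeta).
\]
In particular, $\Phi$ is M\"obius.
\end{prop}

\begin{proof}
Let $\gamma$ be a line from $\xi_2$ to $\zeta$, and let $m$ be given by Proposition \ref{prop:boundary}. For $t\ge0$ the point $m(t)$ is a $\Phi\xi_2$-support point of $A_{\gamma(t)}$, so \eqref{eq:main} gives
\[
c(\xi_2)-b_{\xi_2}(\gamma(t))=-b_{\Phi\xi_2}(m(t)),\qquad
c(\xi_1)-b_{\xi_1}(\gamma(t))\ge-b_{\Phi\xi_1}(m(t)).
\]
Subtracting,
\[
c(\xi_1)-c(\xi_2)\ge(b_{\xi_1}-b_{\xi_2})(\gamma(t))-(b_{\Phi\xi_1}-b_{\Phi\xi_2})(m(t)).
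\]
By Lemma \ref{lem:ray}, applied in $M$ and in $N$, the right hand side tends to $\Delta(\xi_1,\zeta)-\Delta(\xi_2,\zeta)$. Exchanging $\xi_1$ and $\xi_2$ gives the reverse inequality. Comparing the resulting identities for $\zeta=\xi_3$ and $\zeta=\xi_4$ shows that \eqref{eq:cross} is preserved.
\end{proof}

The remaining ingredient relates the sphere at infinity to holonomy. Call a function on the unit tangent bundle $SM$ \emph{parallel} if it is invariant under parallel transport. The next lemma is a form of the results of Eberlein and Heber \cite{EH} on geodesic symmetries and holonomy. We prove the version we need at the end of the note.

\begin{lemma}\label{lem:holonomy}
\begin{enumerate}
\item[(i)] Let $c:\partial M\to\RR$ be continuous, and suppose that $c(\xi_1)=c(\xi_2)$ whenever $\xi_1,\xi_2$ are opposite to a common point. Then the function $u_y(\xi)\mapsto c(\xi)$ on $SM$ is parallel.
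\item[(ii)] If $f:SM\to\RR$ is continuous and parallel, then $f(u_y(\xi))$ does not depend on $y$.
\end{enumerate}
\end{lemma}

The holonomy group of $M$ is compact. Applying (ii) to the distance from one of its orbits, we see that $\partial M$ is partitioned into closed \emph{classes} $\OO$ with the following property: the sets $\OO_y=\{u_y(\xi):\xi\in\OO\}$ are holonomy orbits, and parallel transport carries them to one another. For a class $\OO$ define
\[
F_\OO(y,z)=\max_{\xi\in\OO}\,\big(b_\xi(y)-b_\xi(z)\big).
\]
In symmetric spaces, part (ii) below is the known convexity of invariant Finsler distances, and the doubling argument in its proof is the one used in \cite{LL}.

\begin{lemma}\label{lem:finsler}
\begin{enumerate}
\item[(i)] For $v\in T_yM$ and $\xi\in\OO$ we have $b_\xi(y)-b_\xi(\exp_yv)\le\iprod{v}{u_y(\xi)}$, with equality if $u_y(\xi)$ maximizes $\iprod{v}{\cdot}$ on $\OO_y$. In particular, $F_\OO(y,\exp_yv)=\max_{u\in\OO_y}\iprod{v}{u}$.
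\item[(ii)] The function $F_\OO$ is convex on $M\times M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha(t)=\exp_y(tv)$ for $t\in[0,1]$. The inequality is the concavity of $-b_\xi\circ\alpha$. Suppose that $u=u_y(\xi)$ is a maximizer, and put $a=\iprod vu$. Let $\xi_1\in\OO$ be the point to which the parallel transport of $u$ to $\alpha(1)$ points. The derivative of $-b_{\xi_1}\circ\alpha$ is $\iprod{\alpha'(t)}{u_{\alpha(t)}(\xi_1)}$. It is non-increasing, equals $a$ at $t=1$, and never exceeds $a$, because $\alpha'$ and the sets $\OO_{\alpha(t)}$ are parallel along $\alpha$. So it is identically $a$. The Hessian of $b_{\xi_1}$ is positive semidefinite, and must therefore annihilate $\alpha'$. Thus $u_{\alpha(t)}(\xi_1)$ is parallel along $\alpha$, whence $\xi_1=\xi$ and equality holds.

(ii) Write $M$ as a product of lines and irreducible factors, according to de Rham. The holonomy group is the product of those of the factors. By (i), $F_\OO$ is then a nonnegative linear combination of functions of the same kind on the factors, so we may treat each factor separately. On a line $F_\OO$ is linear. If the holonomy group is transitive on the unit sphere, $F_\OO$ is the distance function, which is convex. By the Berger--Simons theorem \cite{Sim}, every other irreducible factor is a symmetric space.

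So assume that $M$ is symmetric, write $F=F_\OO$, and denote the midpoint of $x$ and $z$ by $x*z$. The function $F$ satisfies the triangle inequality by its definition. Let $m_j=x*z_j$ for $j=1,2$, and let $\tau$ be the geodesic symmetry at $m_1$ followed by the one at $m_2$. Then $\tau z_1=z_2$, and $\tau$ is a transvection along the geodesic through $m_1$ and $m_2$. Its differential along this geodesic is parallel transport, so $\tau$ preserves the family $(\OO_y)$, and by (i) it preserves $F$. Using (i) once more, for every positive integer $k$,
\[
2k\,F(m_1,m_2)=F(m_1,\tau^km_1)\le F(m_1,z_1)+k\,F(z_1,z_2)+F(z_1,m_1).
\]
Letting $k\to\infty$ gives $F(x*z_1,x*z_2)\le\frac12F(z_1,z_2)$. Hence
\[
F(y_1*y_2,z_1*z_2)\le F(y_1*y_2,y_1*z_2)+F(y_1*z_2,z_1*z_2)\le\tfrac12F(y_2,z_2)+\tfrac12F(y_1,z_1).
\]
As $F$ is continuous, it is convex.
\end{proof}

We can now prove the results stated at the beginning.

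\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $L$ be a parallel field. The Euclidean support functions of the bodies $L_y$ form a continuous parallel function on $SM$. By Lemma \ref{lem:holonomy}(ii), its value at $u_y(\xi)$ is a number $c_L(\xi)$ independent of $y$, and $c_L$ is constant on each class. By Lemma \ref{lem:finsler}(i),
\[
z\in\exp_yL_y\iff F_\OO(y,z)\le c_L(\OO)\text{ for all classes }\OO.
\]
By Lemma \ref{lem:finsler}(ii), such pairs $(y,z)$ form a closed convex subset of $M\times M$. Those with $y\in K$ form a compact convex set, so its projection $K\oplus L$ is a convex body.

Lemma \ref{lem:finsler}(i) also gives $-b_\xi(\exp_yv)\le h_y(\xi)+c_L(\xi)$ for $v\in L_y$. Choose $v\in L_y$ with $\iprod{v}{u_y(\xi)}=c_L(\xi)$. Then $u_y(\xi)$ maximizes $\iprod v\cdot$ on its orbit, so equality holds for this $v$. Therefore $h_{K\oplus L}=h_K+c_L$, and by Lemma \ref{lem:support} every standard map is an isometry.

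For an arbitrary isometry $T$, Propositions \ref{prop:boundary} and \ref{prop:moebius} provide $\Phi$ and $c$. If $TK=g(K\oplus L)$, then uniqueness shows that $\Phi$ is the boundary map of $g$. Conversely, let $\Phi$ be the boundary map of an isometry $g$. Replacing $T$ by $g^{-1}\circ T$, we may assume that $N=M$, with the same base point, and that $\Phi$ is the identity. Then $\Delta=0$. By Proposition \ref{prop:moebius} and Lemma \ref{lem:holonomy}(i), the function $u_y(\xi)\mapsto c(\xi)$ is parallel. In particular $c$ is constant on each class, and the compact convex sets
\[
L_y=\{v\in T_yM:\iprod{v}{u_y(\xi)}\le c(\xi)\text{ for all }\xi\}
\]
are carried to one another by parallel transport. By Lemmas \ref{lem:support} and \ref{lem:finsler}(i),
\[
A_y=\{z:h_z\le h_y+c\}=\{z:F_\OO(y,z)\le c(\OO)\text{ for all }\OO\}=\exp_yL_y.
\]
So the $L_y$ are non-empty, and $L$ is a parallel field. The convex body $K\oplus L=\bigcup_{y\in K}A_y$ has support function $h_K+c=h_{TK}$, and hence equals $TK$.
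\end{proof}

For symmetric spaces we use the following three results. Here $\angle$ denotes the angular metric at infinity, which satisfies $b_\xi(\rho(t))/t\to-\cos\angle(\xi,\zeta)$ for any ray $\rho$ to $\zeta$ (see \cite{KLM}).
\begin{enumerate}
\item[(a)] \cite[Theorem II.9.24]{BH} If $N$ is a Hadamard manifold and $(\partial N,\angle)$ is a spherical join, then $N$ is a Riemannian product of factors whose boundaries are the factors of the join.
\item[(b)] (Leeb \cite{Lee}) Let $X$ be an irreducible symmetric space of noncompact type and rank at least two, and let $Y$ be a Hadamard manifold. Every homeomorphism $\partial X\to\partial Y$ which preserves $\angle$ is induced by a homothety $X\to Y$.
\item[(c)] (Bourdon \cite{Bou}) Let $X$ be a rank one symmetric space of noncompact type with maximal sectional curvature $-1$, and let $Y$ be a CAT$(-1)$ space. Every M\"obius embedding $\partial X\to\partial Y$ extends to an isometric embedding $X\to Y$.
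\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:general}, it suffices to show that $\Phi$ is induced by an isometry. Let $\gamma$ be a line with $\gamma(\infty)=\zeta$, and let $m$ be as in Proposition \ref{prop:boundary}. By \eqref{eq:main} and \eqref{eq:small}, for every $\xi\in\partial M$,
\[
b_\xi(\gamma(t))=b_{\Phi\xi}(m(t))+O(\sqrt t).
\]
Dividing by $t$ gives $\angle(\xi,\zeta)=\angle(\Phi\xi,\Phi\zeta)$.

Write $M=M_1\times\dots\times M_l$, where each factor is a line or an irreducible symmetric space of noncompact type. Then $\partial M$ is the join of the $\partial M_i$. By (a), $N=N_1\times\dots\times N_l$ with $\Phi(\partial M_i)=\partial N_i$. The restriction $\Phi_i:\partial M_i\to\partial N_i$ is a homeomorphism, so $\dim N_i=\dim M_i$. It is M\"obius, because the Busemann function of a point of $\partial M_i$ or $\partial N_i$ depends only on the $i$-th coordinate. We check that each $\Phi_i$ is induced by an isometry $g_i$. This is clear if $M_i$ is a line.

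If $M_i$ has rank at least two, then by (b) the map $\Phi_i$ is induced by a homothety, of ratio $\lambda$ say. It therefore multiplies \eqref{eq:cross} by $\lambda$. The space $M_i$ contains a totally geodesic hyperbolic plane, on whose boundary \eqref{eq:cross} is not identically zero. Hence $\lambda=1$.

Suppose that $M_i$ is negatively curved of rank one. This is the only case in which we use that $N$, and thus $N_i$, is symmetric. Any two distinct points of $\partial N_i$ are at angle $\pi$, so $N_i$ is also negatively curved of rank one. Rescale $M_i$ and $N_i$ by a common factor so that the larger of their two maximal curvatures is $-1$. Then (c) applies to $\Phi_i$ or to $\Phi_i^{-1}$. The resulting isometric embedding is onto, since the dimensions agree.

A point of a join is determined by its distances to the points of the factors. Thus $g_1\times\dots\times g_l$ induces $\Phi$, and $T$ is standard. Finally, the holonomy group of a rank one space is transitive on the unit sphere, so in that case $K\oplus L=K_r$.
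\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The map $K\mapsto K\oplus L$ moves each body by at most $\max_{v\in L_o}|v|$. Conversely, if $\delta(A_y,\{y\})$ is bounded, then \eqref{eq:unique} shows that $\Phi$ is the identity, and the proof of Theorem \ref{thm:general} gives $TK=K\oplus L$. The field $L$ is determined by $T$, since $A_y=\exp_yL_y$. A parallel field other than a field of balls about the origin exists exactly when the holonomy group is not transitive on the unit sphere: in that case take the convex hull of an orbit. By de Rham and Berger--Simons, this happens exactly when $M$ is a product or a symmetric space of rank at least two.

(ii) Biswas \cite{Bis} proved that a M\"obius homeomorphism between the boundaries of two such surfaces extends to an isometry. Thus $T$ is standard, and the holonomy group $SO(2)$ is transitive on the unit circle.
\end{proof}

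It remains to supply the postponed proof.

\begin{proof}[Proof of Lemma \ref{lem:holonomy}]
(i) Let $Z\subseteq SM$ be a level set of the function $u_y(\xi)\mapsto c(\xi)$. Take $u\in Z\cap T_yM$, tangent to a line from $\zeta$ to $\xi$. The closed set $Z$ contains the graph of $-\nabla b_\xi$, since these vectors point to $\xi$. It also contains the graph of $\nabla b_\zeta$, since these vectors point to points opposite to $\zeta$. Both graphs pass through $u$.

Let $U,U'$ be the Hessians of $b_\xi,b_\zeta$ at $y$, and let $X\in T_yM$. Since $U$ and $U'$ are positive semidefinite, the image of $U'$ is contained in that of $U+U'$. Choose $X_1$ with $(U+U')X_1=U'X$ and put $X_2=X-X_1$, so that $UX_1=U'X_2$.

Work in a chart. Starting at $u$, follow the graph of $-\nabla b_\xi$ for time $s$, moving the foot point with velocity $X_1$. This leads to a vector of $Z$ whose line has backward end $\zeta_s$, with $\zeta_s\to\zeta$ as $s\to0$. Then follow the graph of $\nabla b_{\zeta_s}$ for time $s$, moving the foot point with velocity $X_2$. We stay in $Z$, and by the joint continuity of the Hessians we arrive at $u+sW+o(s)$, where $W$ has horizontal part $X_1+X_2=X$ and vertical part $-UX_1+U'X_2=0$.

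Thus the horizontal lift $W$ of any smooth vector field on $M$ satisfies $\operatorname{dist}(u+sW(u),Z)=o(s)$ as $s\downarrow0$, at every $u\in Z$. A closed set with this property is invariant under the forward flow of $W$, by \cite{Bre}. So $Z$ is invariant under parallel transport.

(ii) Approximating $f$ uniformly on one fibre by smooth functions, and averaging over the holonomy group, we may assume that $f$ is smooth. Let $w(u)\perp u$ be the gradient of $f$ along the fibre at $u$. The function $f$ is annihilated by horizontal vector fields, and hence by their brackets. This means that $\iprod{R(X,Y)u}{w(u)}=0$ for all $X,Y$, where $R$ is the curvature tensor. By the symmetries of $R$, the operator $R(u,w(u))$ vanishes.

Let $\gamma$ be the line tangent to $u=u_y(\xi)$. The field $w(\gamma'(t))$ is parallel along $\gamma$, because $f$ is parallel. By the previous paragraph it is a Jacobi field, and it is bounded. Hence $\nabla^2b_\xi\,w(u)=0$. The derivative of $y\mapsto f(u_y(\xi))$ in a direction $X$ is therefore $-\iprod{w(u)}{\nabla^2b_\xi\,X}=0$.
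\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACF} S. Artstein-Avidan, A. Chor and D. Florentin, \emph{A full classification of the isometries of the class of ball-bodies}, arXiv preprint, 2025.

\bibitem{Bis} K. Biswas, \emph{Moebius rigidity for simply connected, negatively curved surfaces}, arXiv:1812.11724.

\bibitem{Bou} M. Bourdon, \emph{Sur le birapport au bord des CAT$(-1)$-espaces}, Publ. Math. IH\'ES 83 (1996), 95--104.

\bibitem{Bre} H. Brezis, \emph{On a characterization of flow-invariant sets}, Comm. Pure Appl. Math. 23 (1970), 261--263.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CHLZ} L. Cheng, W. He, C. Liu and Z. Zheng, \emph{Surjective Hausdorff isometries of hyperspaces of bounded closed convex sets}, arXiv:2609.18252.

\bibitem{EH} P. Eberlein and J. Heber, \emph{A differential geometric characterization of symmetric spaces of higher rank}, Publ. Math. IH\'ES 71 (1990), 33--44.

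\bibitem{Esc} J.-H. Eschenburg, \emph{Horospheres and the stable part of the geodesic flow}, Math. Z. 153 (1977), 237--251.

\bibitem{Fig} T. Figiel, \emph{On non linear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. 16 (1968), 185--188.

\bibitem{Foe} T. Foertsch, \emph{Isometries of spaces of convex compact subsets of CAT$(0)$-spaces}, arXiv:math/0404380.

\bibitem{GL} P. M. Gruber and G. Lettl, \emph{Isometries of the space of convex bodies in Euclidean space}, Bull. London Math. Soc. 12 (1980), 455--462.

\bibitem{GT} P. M. Gruber and R. Tichy, \emph{Isometries of spaces of compact or compact convex subsets of metric manifolds}, Monatsh. Math. 93 (1982), 117--126.

\bibitem{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977), 481--491.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009), 297--354.

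\bibitem{LL} J. Lawson and Y. Lim, \emph{Symmetric spaces with convex metrics}, Forum Math. 19 (2007), 571--602.

\bibitem{Lee} B. Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften 326, 2000.

\bibitem{LWX} H. Li, Y. Wan and B. Xu, \emph{The discrete horospherical $p$-Minkowski problem in hyperbolic space}, arXiv:2310.03516.

\bibitem{Sch} R. Schneider, \emph{Isometrien des Raumes der konvexen K\"orper}, Colloq. Math. 33 (1975), 219--224.

\bibitem{Sim} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.

\end{thebibliography}

\end{document}
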